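# Performance Limits of Iterative Support Recovery from Multiple Measurement Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most practical algorithms for sparse signal recovery use the measurement matrix only by multiplying vectors with it or with its transpose. This paper determines what such algorithms can achieve from $n$ noisy Gaussian measurements, with one or several measurement vectors. The products may be chosen adaptively, and all other computation is unrestricted. The main theorem bounds every such algorithm by a denoiser, for an arbitrary signal distribution and without any hardness assumption. For linear sparsity, it shows that Bayesian approximate message passing is optimal among all algorithms that use $o(n)$ products. Earlier optimality theorems allow a constant number of Lipschitz iterations, whereas $n$ products reveal the whole matrix. For subpolynomial sparsity, it gives the exact threshold for support recovery as a function of the matrix of nonzero entries. Successive cancellation attains this threshold.

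## I. Introduction

Let $X\in\mathbb R^{m\times l}$ have $k$ nonzero rows, which form a matrix $W\in\mathbb R^{k\times l}$. We observe $Y=AX+Z$, where $A\in\mathbb R^{n\times m}$ and $Z\in\mathbb R^{n\times l}$ are standard Gaussian, and we wish to locate those rows. The case $l=1$ is the single measurement vector (SMV) problem, and $l>1$ is the multiple measurement vector (MMV) problem. For fixed $W$, Jin and Rao [1] proved that the threshold for support recovery is $n=(\log m)/c(W)$, where
$$c(W)=\min_{\emptyset\ne\mathcal T\subseteq[k]}\frac1{2|\mathcal T|}\log\det\big(I+W_{\mathcal T}^\top W_{\mathcal T}\big).$$
Their decoder examines every support, and they point to the possible gap between this limit and the performance of practical algorithms. We determine the corresponding limit for algorithms built from matrix-vector products.

### A. Background on the SMV Problem

For $k\ll m$ and equal amplitudes, the Lasso and correlation thresholding need on the order of $k\log m$ measurements, however small the noise is [3], [4]. Exhaustive search can need far fewer [2], [5]. Overlap gaps [6] and low-degree bounds [7] suggest that this difference is inherent.

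When $k$ and $n$ are proportional to $m$, the error of approximate message passing (AMP) is given by a recursion called state evolution [9], [10]. In a range of sampling rates known as the hard phase, this error exceeds the Bayes error [12]–[14]. It is widely conjectured that no efficient algorithm improves on AMP there. Celentano, Montanari, and Wu [15] and Montanari and Wu [16] proved this for first-order methods with Lipschitz updates and a number of iterations that stays fixed as $n\to\infty$.

### B. Background on the MMV Problem

With several measurement vectors, performance depends strongly on the algorithm. The threshold of the group Lasso was found in [17]. Davies and Eldar [18] showed that many standard methods fail to exploit the rank of $W$, and proposed pursuits that do. State evolution extends to matrix signals [11], and hard phases are predicted there too [19]. These analyses leave open whether some other iteration could make better use of $W$.

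### C. Focus and Contributions of This Paper

We prove one converse for all adaptive algorithms that access $A$ through products (Theorem 1). It has two consequences.

1. For linear sparsity, improving on Bayesian AMP requires $\Omega(n)$ products (Theorem 2). This order cannot be raised.
2. For $k=m^{o(1)}$ and $n\gg k$, the threshold for support recovery is $n=(\log m)/c_{\rm sc}(W)$, where $c_{\rm sc}$ is given by (4) below (Theorems 3 and 4). At bounded signal-to-noise ratio (SNR), $O(\log^2n)$ products suffice above the threshold, and $o(n)$ products fail below it.

### D. Organization of the Paper

Section II defines the model, and Section III explains the idea. Section IV states and interprets the results. Section V compares them with earlier work, and Section VI discusses their scope. The proofs are in Appendices A–D.

### E. Notations

Logarithms are natural, and $[k]=\{1,\dots,k\}$. The $i$th row of $W$ is $w_i$, and $W_{\mathcal T}$ consists of the rows indexed by $\mathcal T$. The $s$th column of $A$ is $A_s$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries.

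## II. Problem Formulation

Let $X$, $A$, and $Z$ be independent, with $A$ and $Z$ standard Gaussian, and let
$$Y=AX+Z.\tag1$$
General variances $\sigma_a^2$ and $\sigma_z^2$ are covered by multiplying $X$ by $\sigma_a/\sigma_z$.

An **$R$-product decoder** receives $Y$ and makes at most $R$ queries. A right query $v\in\mathbb R^m$ returns $Av$, and a left query $u\in\mathbb R^n$ returns $A^\top u$. The answers are exact. Each query, and the final decision $d$, is an arbitrary measurable function of $Y$, the earlier answers, and independent randomness. The decoder may know the law of $X$.

This class contains gradient and proximal methods for any penalty, iterative thresholding, orthogonal matching pursuit, AMP with any denoiser, and Krylov methods. With $R=n$ it contains every decoder, since $n$ left queries reveal $A$.

A **denoiser at precision $\Gamma\succ0$** observes only
$$O=X\Gamma^{1/2}+N,$$
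where $N\in\mathbb R^{m\times l}$ is an independent standard Gaussian matrix. It outputs an estimate $\hat X$ and a decision $d$, and it may be randomized.

## III. Interpretation of Iterative Recovery via Successive Cancellation

This section is motivation only.

### A. Brief Review of Successive Cancellation

In the analogy of [1], the nonzero rows are senders and the measurement vectors are receive antennas. A receiver that has cancelled an estimate $\hat X$ faces noise and interference with covariance
$$\Theta=I+(X-\hat X)^\top(X-\hat X).$$
If the interference behaves like noise, correlating the residual with the columns of $A$ amounts to observing $X$ at precision $n\Theta^{-1}$. The receiver denoises this observation, cancels again, and repeats. It stalls when denoising no longer reduces $\Theta$.

### B. Similarities and Differences to a General Decoder

A general decoder need not follow this scheme. Nevertheless, each of its left queries returns roughly $X\xi$ plus Gaussian noise, for some $\xi\in\mathbb R^l$. Two difficulties arise when there are many queries.

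**Accumulation of precision.** Many weak observations might add up to a strong one. We show that all the vectors $\xi$ are orthogonal projections of a single martingale. Their total precision is therefore at most about $n\Theta^{-1}$, as long as the interference covariance remains above $\Theta$.

**Accumulation of approximation errors.** The answers are not exactly outputs of the denoising channel. We show that the discrepancy costs $o(n)$ nats over $o(n)$ queries. A denoiser passes a stalling point with probability $e^{-\Omega(n)}$, so this discrepancy is too small to help.

## IV. Main Results and Their Interpretations

### A. Main Results

**Theorem 1.** *Let $X$ have any law with $I+X^\top X\preceq\kappa I$ almost surely. Let $\mathcal G$ be a measurable set of pairs $(X,d)$, and let $\Theta\succ0$, $\epsilon\in(0,1]$, and $H>0$. Suppose that every denoiser at precision $(1+\epsilon)n\Theta^{-1}$ with $\|\hat X\|\le2\sqrt\kappa$ satisfies*
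$$\mathsf P\Big\{I+(X-\hat X)^\top(X-\hat X)\not\succeq(1+\epsilon)\Theta\ \text{ or }\ (X,d)\in\mathcal G\Big\}\le e^{-H}.\tag2$$
*Then, for $1\le R\le n$, every $R$-product decoder satisfies*
$$\mathsf P\{(X,d)\in\mathcal G\}\le\frac CH\Big(Rl\log\frac{\Lambda n}R+l^2\log(\Lambda n)\Big)+e^{\,l-\epsilon^2n/144},\tag3$$
*where $\Lambda=2\kappa l/\epsilon$ and $C$ is an absolute constant.*

From now on $l$ is fixed.

We first consider linear sparsity. Let the rows of $\sqrt m\,X$ be independent copies of a random row vector $x$ with $\mathsf E\|x\|^2<\infty$. For the observation $x\Gamma^{1/2}+g$, with $g$ standard Gaussian, let $\operatorname{mmse}(\Gamma)$ be the error covariance of the posterior mean. Let $p_e(\Gamma)$ be the least error probability in deciding whether $x=0$. State evolution at sampling rate $\alpha$ is
$$\Theta^{(0)}=I+\mathsf E\,x^\top x,\qquad\Theta^{(j+1)}=I+\operatorname{mmse}\big(\alpha(\Theta^{(j)})^{-1}\big).$$
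Since $\operatorname{mmse}$ is continuous and order reversing, this sequence decreases to a fixed point $\Theta_\alpha$.

**Theorem 2.** *Let $n/m\to\alpha>0$, and fix $\alpha'>\alpha$ and $\eta>0$. There is $c>0$ such that the following holds for large $m$. If a decoder uses at most $cn$ products and outputs an estimate $\tilde X$ and a set $\hat{\mathcal S}$, then with probability at least $1-\eta$,*
$$\|\tilde X-X\|_F^2\ge\operatorname{tr}\Theta_{\alpha'}-l-\eta,\qquad\frac{|\hat{\mathcal S}\,\triangle\operatorname{supp}X|}m\ge p_e(\alpha'\Theta_{\alpha'}^{-1})-\eta.$$

We next consider the signal model of [1]. The rows of a deterministic matrix $W$ are placed at distinct, uniformly random positions $S_1,\dots,S_k$. Both $k$ and $W$ may vary with $m$. Put $\kappa=1+\|W\|^2$ and
$$h_i(\mathcal T)=w_i\big(I+W_{\mathcal T}^\top W_{\mathcal T}\big)^{-1}w_i^\top,\qquad c_{\rm sc}(W)=\frac12\min_{\emptyset\neq\mathcal T\subseteq[k]}\ \max_{i\in\mathcal T}h_i(\mathcal T).\tag4$$
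We call $h_i(\mathcal T)$ the leverage of row $i$ in $\mathcal T$. Fix $\epsilon\in(0,1)$.

**Theorem 3.** *If $k=m^{o(1)}$, $k=o(n)$, and*
$$n\ge(1+\epsilon)\frac{\log m}{c_{\rm sc}(W)},$$
*then a decoder that knows neither $W$ nor $k$ recovers $\operatorname{supp}X$ with probability tending to one. It uses $O(\log(2\kappa k)\log(2\kappa n))$ products, with $O(m+n)$ further arithmetic operations per product.*

**Theorem 4.** *If $k=o(m)$ and*
$$n\le(1-\epsilon)\frac{\log(m/k)}{c_{\rm sc}(W)},$$
*then every $R$-product decoder with $R\ge1$ and $R\log(2\kappa)=o(n)$ recovers $\operatorname{supp}X$ with probability tending to zero, even if it knows $W$.*

### B. Interpretations of the Main Results

**1) Optimality of message passing.** Suppose that $x$ is bounded or Bernoulli–Gaussian, so that its posterior mean is Lipschitz. The state evolution theorem [10], [11] says the following. For fixed $j$, Bayesian AMP uses $O(j)$ products and produces rows whose joint empirical law with the rows of $\sqrt m\,X$ converges, together with its second moments, to the law of $(x,\ x+g(\Theta^{(j)}/\alpha)^{1/2})$.

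**Corollary 1.** *For such $x$ and all but countably many $\alpha$, the best asymptotic squared error attainable with $o(n)$ products is $\operatorname{tr}\Theta_\alpha-l$. The best fraction of misclassified rows is $p_e(\alpha\Theta_\alpha^{-1})$. AMP comes within any fixed tolerance of both with $O(1)$ products.*

*Proof.* By induction on $j$, $\Theta_\alpha$ is nonincreasing in $\alpha$. It therefore has only countably many discontinuities. At any other $\alpha$, let $\alpha'\downarrow\alpha$ in Theorem 2 and $j\to\infty$ in state evolution, using the continuity of $p_e$. ∎

In particular, at such sampling rates in a hard phase, attaining the Bayes error takes $\Theta(n)$ products.

**2) The low-noise scenario.** The constant $c(W)$ grows without bound as the noise decreases. The constant $c_{\rm sc}(W)$ does not.

**Corollary 2.** *Suppose that $W$ has rank $r$ and $w_i(W^\top W)^{+}w_i^\top\le\mu r/k$ for all $i$. Then $c_{\rm sc}(\sqrt\rho\,W)\le\mu r/(2k)$ for every $\rho>0$.*

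*Proof.* Take $\mathcal T=[k]$ in (4) and use $\rho\,w_i(I+\rho W^\top W)^{-1}w_i^\top\le w_i(W^\top W)^+w_i^\top$. ∎

The decoders of Theorem 4 thus need at least about $2k\log(m/k)/(\mu r)$ measurements at every noise level.

**3) The role of the nonzero signal matrix.** We have $h_i(\mathcal T)=s/(1+s)$, where $s$ is the signal-to-interference-plus-noise ratio of sender $i$ when the other senders in $\mathcal T$ are treated as noise. So (4) requires every set of uncancelled senders to contain one that can be decoded alone.

The table evaluates (4) for the three examples of [1] and for a geometric profile. In each case $\mathcal T=[k]$ attains the minimum.

| Rows of $W$ | $c(W)$ | $c_{\rm sc}(W)$ |
|---|---|---|
| all $\sqrt\rho$ | $\frac1{2k}\log(1+k\rho)$ | $\frac{\rho}{2(1+k\rho)}$ |
| all $\sqrt\rho\,(1,1)$ | $\frac1{2k}\log(1+2k\rho)$ | $\frac{\rho}{1+2k\rho}$ |
| half $\sqrt\rho\,(1,1)$, half $\sqrt\rho\,(1,-1)$ | $\frac1k\log(1+k\rho)$ | $\frac\rho{1+k\rho}$ |
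| $w_i^2=\beta(1+\beta)^{i-1}$ | $\frac12\log(1+\beta)$ | $\frac\beta{2(1+\beta)}$ |

At high SNR, a repeated column gains nothing, while an orthogonal column halves the threshold. In all three examples the gap to $c(W)$ is a factor of about $\log(k\rho)$. For the geometric profile, which is the power allocation of [24], the gap vanishes as $\beta\to0$.

## V. Relation to Existing Results

### A. Relation to the Performance of Practical Algorithms

The algorithm in Theorem 3 combines stagewise selection [23] with the rank-aware statistic of [18]. It is also close to the adaptive successive decoder of Joseph and Barron [24]. Its role here is to show that Theorem 4 is tight for general $W$.

Takeuchi [25] developed state evolution for SMV problems of sublinear sparsity. The link between denoising and the performance of particular recovery algorithms is due to Donoho, Maleki, Montanari, and Johnstone [9], [26]. Theorem 1 turns that link into a converse.

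### B. Relation to Lower Bounds

The closest results are [15] and [16]. They also treat nonlinear channels and identify the optimal error at each fixed iteration. For the linear model, Theorem 2 removes their regularity conditions on the algorithm and raises the number of iterations from a constant to a constant multiple of $n$.

The bounds in [6] and [7] concern the optimization landscape and low-degree tests for SMV signals with equal amplitudes. The lattice-based bounds of [8] concern ill-conditioned designs or the unidentifiable regime.

Lower bounds on matrix-vector queries were proved in [21] for principal component analysis, and in [22] for ill-conditioned least squares. Our Lemma 1 is an instance of the Gaussian conditioning method of [20] and [10]. The combination of such conditioning with a change of measure appears in [21]. The additional ingredients here are the bound on total precision and the simulation of the whole run by one denoiser.

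## VI. Conclusion and Discussion

With Gaussian measurements and bounded SNR, a decoder that uses $o(n)$ products cannot pass a point at which denoising and cancellation stall. This identifies state evolution as the limit for linear sparsity, and $c_{\rm sc}(W)$ as the counterpart of the Jin–Rao constant.

These are not lower bounds for all polynomial-time algorithms. They do not cover methods that process the entries of $A$ in other ways, for example by lattice reduction or by computing every column norm. For polynomial sparsity $k=m^\theta$, Theorem 4 applies, but we do not prove a matching result for exact recovery.

## Appendix A: Proof of Theorem 1

Put $\Gamma=(1+\epsilon)n\Theta^{-1}$. Applying (2) with $\hat X=0$ shows that $\Theta\preceq\kappa I$.

Fix the decoder's randomness. By Gram–Schmidt, we may assume that its left queries are orthonormal, and likewise its right queries. After $t$ queries, collect them as the columns of $U_t$ and $V_t$. Put $\Pi_t=I-U_tU_t^\top$ and $\Pi'_t=I-V_tV_t^\top$.

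The *reply* to query $t$ is $\Pi_{t-1}Av_t$ or $\Pi'_{t-1}A^\top u_t$. The rest of the product can be computed from earlier replies. Let $D_t$ have the replies to the right queries as its columns, and define
$$K_t=V_t^\top X,\qquad M_t=I+X^\top\Pi_t'X=M_0-K_t^\top K_t,\qquad F_t=\Pi_t(Y-D_tK_t)M_t^{-1}.$$
Note that $I\preceq M_t\preceq\kappa I$ and $\Pi_tD_t=\Pi_tAV_t$. We use three lemmas, which are proved at the end of this appendix.

**Lemma 1.** *Condition on $X$ and the past.*

*(a) For a right query, put $q_t=X^\top v_t$ and $a_t=1-q_t^\top M_{t-1}^{-1}q_t$. Then $a_t\in[1/\kappa,1]$, and the reply is $F_{t-1}q_t+\sqrt{a_t}\,g_t$ with $g_t\sim\mathcal N(0,\Pi_{t-1})$. Moreover, with $\beta_t=M_{t-1}^{-1}q_t/\sqrt{a_t}$,*
$$F_t=F_{t-1}-g_t\beta_t^\top,\qquad\beta_t\beta_t^\top=M_t^{-1}-M_{t-1}^{-1}.$$

*(b) For a left query, put $\xi_t=F_{t-1}^\top u_t$. The reply is Gaussian with mean $\Pi'_{t-1}X\xi_t$ and covariance $\Pi'_{t-1}(I-XM_{t-1}^{-1}X^\top)\Pi'_{t-1}$.*

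**Lemma 2.** *Let $B$ be a finite sum of conditionally centered Gaussian increments whose conditional covariances sum to at most $I$. Then $\mathsf Ef(B)\le\mathsf Ef(G)$ for every nonnegative convex $f$, where $G$ is standard Gaussian.*

**Lemma 3.** *From $O=X\Gamma^{1/2}+N$ one can generate observations $X\xi+g$, each with fresh standard Gaussian noise $g$, for adaptively chosen vectors $\xi$, as long as the sum of the matrices $\xi\xi^\top$ is at most $\Gamma$.*

We also use the following facts about an $n\times r$ standard Gaussian matrix $G$ [27]. For $\lambda,s\ge0$,
$$\mathsf Ee^{\lambda\|G\|}\le e^{\lambda(\sqrt n+\sqrt r)+\lambda^2/2},\qquad\mathsf P\{\sigma_{\min}(G)<\sqrt n-\sqrt r-s\}\le e^{-s^2/2}.\tag5$$

**Step 1: An annotated run.** Let $\delta=\Lambda^{-p}/\sqrt n$, where $p$ is a sufficiently large absolute constant. Obtain $\hat M_0$ and $\hat q_t$ by rounding entries to $\delta\mathbb Z$, and $\hat\xi_t$ by rounding entries to $\delta\sqrt n\,\mathbb Z$. Let $\hat K_t$ have the rows $\hat q_s^\top$.

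A genie who knows $X$ makes the following announcements, which the decoder ignores.

- Before $Y$ it announces $\hat M_0$, and before each right reply it announces $\hat q_t$. In both cases it adds a bit saying whether $M_t\not\succeq\Theta$. If so, the run *stops* at once with output $\hat X=V_t\hat K_t$.
- Before each left reply it announces $\hat\xi_t$. The run *aborts* if $\sum_{s\le t}\hat\xi_s\hat\xi_s^\top\not\preceq\Gamma$.

A run that neither stops nor aborts outputs the decoder's decision $d$. Unspecified outputs are set to $\hat X=0$ and a fixed decision. Always $\|\hat X\|\le2\sqrt\kappa$.

Let $\mathcal E$ be the event in (2), evaluated at this output. At a stop,
$$I+(X-\hat X)^\top(X-\hat X)=M_t+(K_t-\hat K_t)^\top(K_t-\hat K_t)\preceq(1+\epsilon)M_t,$$
because $Rl\delta^2\le\epsilon$. Hence a stop implies $\mathcal E$, and the original decoder satisfies
$$\mathsf P\{(X,d)\in\mathcal G\}\le\mathsf P(\mathcal E)+\mathsf P(\text{abort}).\tag6$$

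**Step 2: The total precision.** Condition on $X$. In the uninterrupted run, define
$$B_t=YM_0^{-1}-\sum_{\text{right }s\le t}g_s\beta_s^\top.$$
By Lemma 1 and induction, $F_t=\Pi_tB_t$. Every $g_s$ is orthogonal to the earlier left queries, so $\xi_s=B_t^\top u_s$ for all left queries $s\le t$. Therefore
$$\sum_{s\le t}\xi_s\xi_s^\top\preceq B_t^\top B_t.\tag7$$

The rows of $B_0$ are independent $\mathcal N(0,M_0^{-1})$ vectors. Thus $B_t$ is a martingale whose conditional covariances, including that of $B_0$, sum to at most $I_n\otimes M_t^{-1}$. Since $M_t\succeq I$, Doob's inequality gives
$$\mathsf E\max_t\|B_t\|_F^2\le4nl.\tag8$$

If $M_0\not\succeq\Theta$, the run cannot abort. Otherwise let $\tau$ be the last time at which $M_\tau\succeq\Theta$. This is a stopping time, because $M_t$ is decreasing and is determined before reply $t$. Lemma 2 applies to $B_\tau\Theta^{1/2}$. By (5) and Chernoff's bound,
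$$\mathsf P\{\|B_\tau\Theta^{1/2}\|>(1+\epsilon/6)\sqrt n\}\le e^{\,l-\epsilon^2n/144}.$$

Rounding changes the matrix with rows $\xi_s^\top\Theta^{1/2}$ by at most $\delta\sqrt{nRl\kappa}\le\epsilon\sqrt n/6$ in norm. Since $(1+\epsilon/3)^2\le1+\epsilon$, inequality (7) yields
$$\mathsf P(\text{abort})\le e^{\,l-\epsilon^2n/144}.\tag9$$

**Step 3: A simulated run.** A denoiser can imitate the annotated run by guessing the announcements. It draws them independently as follows:

- the bits are uniform;
- $\hat M_0$ is uniform among symmetric matrices with entries in $\delta\mathbb Z\cap[-2\kappa,2\kappa]$;
- each entry of $\hat q_t$ or $\hat\xi_t/\sqrt n$ has law $\nu(z)\propto e^{-Rz^2/\kappa}$ on $\delta\mathbb Z$.

From the transcript it computes
$$\hat M_t=\hat M_0-\hat K_t^\top\hat K_t,\qquad\hat a_t=1-\hat q_t^\top\hat M_{t-1}^{-1}\hat q_t,\qquad\hat F_t=\Pi_t(Y-D_t\hat K_t)\hat M_t^{-1}.$$
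It draws the rows of $Y$ from $\mathcal N(0,\hat M_0)$ and each right reply from $\mathcal N(\hat F_{t-1}\hat q_t,\hat a_t\Pi_{t-1})$. For a left query it returns $\Pi'_{t-1}(X\hat\xi_t+g)$. Lemma 3 allows this, because the run aborts before the precision exceeds $\Gamma$.

If one of these operations is undefined, or if the output would have norm above $2\sqrt\kappa$, the denoiser gives the default output. Step 4 shows that the operations are always defined on transcripts of the true run.

Let $\mathsf Q$ be the joint law of $X$ and the simulated transcript. By hypothesis, $\mathsf Q(\mathcal E)\le e^{-H}$. The data processing inequality for relative entropy gives
$$\mathsf P(\mathcal E)\le\frac{\mathrm{KL}(\mathsf P\|\mathsf Q)+\log2}{H}.\tag{10}$$

**Step 4: The relative entropy.** We apply the chain rule conditionally on $X$. Write $\lesssim$ for an inequality up to a fixed power of $\Lambda$ that does not depend on $p$.

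*Announcements.* Under $\mathsf P$ these are determined by $X$ and the past. Each therefore costs the negative logarithm of its probability under $\mathsf Q$. The bits cost at most $(R+1)\log2$, and $\hat M_0$ costs $O(l^2\log(\Lambda n))$.

There are at most $Rl$ other entries. By (7), (8), and $\sum_t\|q_t\|^2\le\kappa l$, their expected sum of squares is $O(\kappa l)$. The normalizing constant of $\nu$ is at most $1+\delta^{-1}\sqrt{\pi\kappa/R}$. These entries therefore cost $O(Rl\log(\Lambda n/R))$.

*The matrix $Y$.* Its cost is $O(n\|\hat M_0-M_0\|_F^2)=O(1)$.

*Left replies.* On the range of $\Pi'_{t-1}$, the true covariance is at most $I$ and has determinant $1/\det M_{t-1}$. Each left reply thus costs at most
$$\tfrac12\|X(\xi_t-\hat\xi_t)\|^2+\tfrac12\log\det M_{t-1}\le1+\tfrac l2\log\kappa.$$

*Right replies.* Put $\omega=\delta\sqrt R\le\Lambda^{-p}$. Then $\|\hat K_t-K_t\|\lesssim\omega$ and $\|\hat M_t-M_t\|\lesssim\omega$. For large $p$ it follows that
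$$\hat M_t\succeq I/2,\qquad\|\hat M_t^{-1}-M_t^{-1}\|\lesssim\omega,\qquad|\hat a_t-a_t|\lesssim\delta+\omega\|q_t\|.$$
In particular, $\hat a_t/a_t\in[1/2,2]$.

Let $J=\max_t(\|F_t\|+\|D_t\|)$. The columns of $D_t$ are $F_{s-1}q_s+\sqrt{a_s}g_s$. We bound the first terms by (8). We bound the matrix of second terms by Lemma 2 and (5), using $R\le n$. This gives $\mathsf EJ^2\lesssim n$. The identity
$$\hat F_t-F_t=F_tM_t(\hat M_t^{-1}-M_t^{-1})+\Pi_tD_t(K_t-\hat K_t)\hat M_t^{-1}$$
shows that $\|\hat F_t-F_t\|\lesssim J\omega$. Hence
$$\|\hat F_{t-1}\hat q_t-F_{t-1}q_t\|\lesssim J(\delta+\omega\|q_t\|).$$
One right reply therefore costs at most
$$\frac{\|\hat F_{t-1}\hat q_t-F_{t-1}q_t\|^2}{2\hat a_t}+\frac n2\Big(\frac{a_t}{\hat a_t}-1-\log\frac{a_t}{\hat a_t}\Big)\lesssim(J^2+n)(\delta^2+\omega^2\|q_t\|^2).$$
The expected sum over $t$ is $\lesssim nR\delta^2=R\Lambda^{-2p}$, which is at most $R$ for large $p$.

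Adding the four contributions, we obtain
$$\mathrm{KL}(\mathsf P\|\mathsf Q)=O\big(Rl\log(\Lambda n/R)+l^2\log(\Lambda n)\big).$$
Together with (6), (9), and (10), this proves (3). ∎

*Proof of Lemma 1.* We drop the index $t-1$. Put
$$\bar A=[A,\ Z],\qquad\bar V=\begin{bmatrix}V\\0\end{bmatrix},\qquad\bar X=\begin{bmatrix}\Pi'X\\I\end{bmatrix}.$$
Given $X$, the past is equivalent to observing $U^\top\bar A$, $\bar A\bar V$, and $\bar A\bar X=Y-AVK$. The projection onto the complement of the columns of $\bar V$ and $\bar X$ is
$$\bar\Pi=I-\bar V\bar V^\top-\bar XM^{-1}\bar X^\top.$$

Each observation is a linear function of $\bar A$ chosen from the past. By induction, the conditional law of $\Pi\bar A\bar\Pi$ is that of $\Pi G\bar\Pi$, with $G$ standard Gaussian, and the rest of $\bar A$ is determined. Multiplying by the new query gives both reply laws.

For a right query, $M_t=M-q_tq_t^\top$ and
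$$F_tM_t=FM-(Fq_t+\sqrt{a_t}g_t)q_t^\top=FM_t-\sqrt{a_t}\,g_tq_t^\top.$$
The Sherman–Morrison formula gives $M_t^{-1}=M^{-1}+\beta_t\beta_t^\top$ and $M_t^{-1}q_t=M^{-1}q_t/a_t$. These imply the recursion for $F_t$, and also $1/a_t=1+q_t^\top M_t^{-1}q_t\le\kappa$. ∎

*Proof of Lemma 2.* Append one conditionally centered Gaussian increment so that the covariances sum exactly to $I$. The process $\exp(i\langle z,B_t\rangle+\frac12z^\top\Sigma_tz)$, where $B_t$ and $\Sigma_t$ are the partial sums of the increments and of their covariances, is a bounded martingale. So the completed sum is standard Gaussian. Now apply the conditional Jensen inequality. ∎

*Proof of Lemma 3.* If $\xi\xi^\top\preceq\Gamma$, there is a matrix $T$ with $\|T\|\le1$ and
$$\Gamma^{1/2}T=\big[\xi,\ (\Gamma-\xi\xi^\top)^{1/2}\big].$$
Form $OT+N'(I-T^\top T)^{1/2}$, where $N'$ is an independent standard Gaussian matrix. Its first column is $X\xi+g$. Its other columns are an observation at precision $\Gamma-\xi\xi^\top$, with noise independent of $g$. Repeat the construction on those columns. ∎

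## Appendix B: Proof of Theorem 2

Choose $\epsilon\in(0,1]$ with $(1+\epsilon)(1+2\epsilon)\alpha<\alpha'$. Put
$$\Theta=\frac{\Theta_{\alpha'}}{1+2\epsilon},\qquad\Gamma'=\alpha'\Theta_{\alpha'}^{-1},\qquad\mathcal M=\operatorname{mmse}(\Gamma')=\Theta_{\alpha'}-I.$$
For large $m$,
$$(1+\epsilon)n\Theta^{-1}\preceq m\Gamma',\qquad(1+\epsilon)\Theta\preceq I+\mathcal M-(\epsilon/3)I.\tag{11}$$
By Lemma 3, it suffices to verify (2) for denoisers at precision $m\Gamma'$. Such a denoiser sees $m$ independent copies of $o=x\Gamma'^{1/2}+g$.

Fix a unit vector $e\in\mathbb R^l$ and $\zeta>0$, and let
$$\psi_\lambda(o)=\sup_{b\in\mathbb R}\mathsf E\big[e^{-\lambda(xe-b)^2}\mid o\big].$$
As $\lambda\downarrow0$, the continuous functions $b\mapsto\mathsf E[1-e^{-\lambda(xe-b)^2}\mid o]/\lambda$ increase to $\mathsf E[(xe-b)^2\mid o]$. They tend to $1/\lambda$ at infinity, so their minimizers eventually lie in a fixed compact set. Thus $(1-\psi_\lambda(o))/\lambda\uparrow\operatorname{Var}(xe\mid o)$. By monotone convergence, some $\lambda>0$ satisfies
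$$\mathsf E\psi_\lambda\le1-\lambda(e^\top\mathcal Me-\zeta/2).$$

The rows of $X$ are independent given $O$. Every estimator therefore satisfies $\mathsf Ee^{-\lambda m\|(X-\hat X)e\|^2}\le(\mathsf E\psi_\lambda)^m$, and so
$$\mathsf P\{\|(X-\hat X)e\|^2\le e^\top\mathcal Me-\zeta\}\le e^{-\lambda\zeta m/2}.\tag{12}$$

Let $\mathcal G$ be the event that one of the two conclusions of Theorem 2 fails. For a denoiser, the first conclusion fails with probability $e^{-\Omega(m)}$, by (12) in the $l$ coordinate directions.

For the second conclusion, condition on $O$ and on the denoiser's randomness. The row errors are then independent, with means at least the posterior Bayes errors. Those Bayes errors are i.i.d. with mean $p_e(\Gamma')$. Two applications of Hoeffding's inequality give a failure probability of $e^{-\Omega(m)}$.

Finally, put $\kappa=2+\mathsf E\|x\|^2$ and condition the law of $X$ on $\|X\|_F^2\le\kappa-1$. This event has probability tending to one, so the preceding bounds at most double. Now both $X$ and $\hat X$ are bounded. By (11), the matrix event in (2) implies the event in (12) with $\zeta=\epsilon/4$, for some $e$ in a fixed finite net of the sphere.

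Hence (2) holds with $H=c_1n$, for some $c_1>0$. With $R=\lfloor cn\rfloor$, the bound (3) is $O(c\log(\Lambda/c))+o(1)$. This is below $\eta/2$ for small $c$ and large $m$. ∎

## Appendix C: Proof of Theorem 3

Put $h_*=2c_{\rm sc}(W)$, $\lambda^2=(2+\epsilon)\log m$, and $\gamma=\epsilon/100$. The decoder starts with no selected columns and repeats the following round until it selects nothing new.

1. Compute the residual $E$ of $Y$ after projection off the selected columns.
2. Compute an orthonormal basis $Q$ of the column space of $E$.
3. Select every $s$ with $\|Q^\top A_s\|\ge\lambda$.

The first step will be carried out approximately, as described at the end.

**No false selections.** Consider a reference run in which only columns in the support may be selected. It has at most $k+1$ rounds and is independent of the other columns. Each of their squared scores is $\chi^2_l$. The probability that any score reaches $\lambda$ is thus at most $(k+1)m^{-\epsilon/2+o(1)}\to0$. It suffices to analyze the reference run.

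**Strong rows.** Fix a nonempty set $\mathcal T$ of unselected rows. Write $M=I+W_{\mathcal T}^\top W_{\mathcal T}$, $h_i=h_i(\mathcal T)$, and $h(\mathcal J)=\sum_{i\in\mathcal J}h_i$. Call $i\in\mathcal T$ *strong* if $h_i\ge(1-\gamma)h_*$.

If the strong rows have total leverage below $\gamma$, then every row of $\mathcal T$ is strong. Otherwise, deleting the strong rows would leave a nonempty set whose covariance is at least $(1-\gamma)M$. All leverages in that set would be below $h_*$, contradicting (4).

**Few strong rows are missed.** Condition on the selected columns and work in their orthogonal complement, which has dimension at least $n-k$. There $EM^{-1/2}$ is standard Gaussian. By Gaussian regression, the projected columns indexed by $\mathcal T$ form the matrix
$$EM^{-1}W_{\mathcal T}^\top+N,$$
where $N$ is independent of $E$ and has independent Gaussian rows with covariance at most $I$.

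By (5) and $k=o(n)$, with probability tending to one we have $\sigma_{\min}(EM^{-1/2})\ge(1-\gamma)\sqrt n$ for every $\mathcal T$. On this event,
$$\|Q^\top A_{S_i}\|\ge(1-\gamma)\sqrt{nh_i}-\|Q^\top N_i\|.$$

Call a strong row *missed* if its score is below $\lambda+1$. Since $nh_*\ge2(1+\epsilon)\log m$, a strong row satisfies $\lambda+1\le(1-2\gamma)\sqrt{nh_i}$ for large $m$. A missed row therefore has $\|Q^\top N_i\|^2\ge\gamma^2nh_i$. The probability that this inequality holds throughout a given set $\mathcal J$ of strong rows is at most
$$\mathsf P\{\chi^2_{l|\mathcal J|}\ge\gamma^2nh(\mathcal J)\}\le2^{l|\mathcal J|/2}e^{-\gamma^2nh(\mathcal J)/4}\le e^{-\gamma^2nh(\mathcal J)/5},$$
where we used $nh_i\ge\log m$.

Two statements now hold for all $\mathcal T$ simultaneously, with probability tending to one.

- The missed rows have total leverage below $\gamma/2$. The union bound for failure is $4^ke^{-\gamma^3n/10}\to0$.
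- If all rows are strong, fewer than half are missed. The union bound for failure is $\sum_{t\ge1}(2k)^tm^{-\gamma^2t/10}\to0$.

**Number of rounds.** Each round with $\mathcal T\neq\emptyset$ either selects more than half of $\mathcal T$ or selects rows of total leverage at least $\gamma/2$. In the second case, $\det M$ is multiplied by at most $e^{-\gamma/2}$. Since $1\le\det M\le\kappa^l$, all rows are selected within $O(\log(2\kappa k))$ rounds.

**Implementation by products.** Let $\hat{\mathcal S}$ be the selected set. Starting from $E=Y$, iterate
$$E\leftarrow E-n^{-1}A_{\hat{\mathcal S}}A_{\hat{\mathcal S}}^\top E.$$
Each step takes $2l$ products. With probability tending to one, all singular values of $A_{\operatorname{supp}X}/\sqrt n$ are $1+o(1)$, so each step at least halves the error.

With probability tending to one we also have $\|Y\|\le2\sqrt{n\kappa}$ and $\|A_{S_i}\|\le2\sqrt n$ for all $i$, and every exact residual has least singular value at least $\sqrt n/2$. After $\lceil\log_2(20+20\|Y\|)\rceil=O(\log(2\kappa n))$ steps, the scores of the support columns are therefore within $1$ of their exact values. The definition of a missed row allows for this error. The approximate reference run is still independent of the other columns, so the bound on false selections is unchanged. ∎

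## Appendix D: Proof of Theorem 4

Let $L=\log(m/k)\to\infty$, and let $\mathcal T$ attain the minimum in (4). Write $t=|\mathcal T|$, $M=I+W_{\mathcal T}^\top W_{\mathcal T}$, and $h_i=h_i(\mathcal T)$. Then
$$nh_i\le2(1-\epsilon)L\qquad(i\in\mathcal T).\tag{13}$$

A decoder for $W$ gives an $R$-product decoder for $W_{\mathcal T}$ with $m-k+t$ columns. The new decoder inserts $k-t$ Gaussian columns of its own at random positions and adds their contribution to $Y$. We may therefore assume that $X$ carries only $W_{\mathcal T}$.

Generate its positions by choosing $t$ disjoint random blocks of size $b=\lfloor m/k\rfloor\ge e^L/2$, and then choosing $S_i$ uniformly in block $i$. This gives the correct law. In the bounds below we reveal the blocks, which can only help. Put $s=\sum_ih_i=\operatorname{tr}(I-M^{-1})$.

**Case 1: $s\le\epsilon/2$.** Here even a decoder that sees all of $A$ fails. Let $\imath$ be the information density between $Y$ and the $t$ active columns. By the formula for jointly Gaussian vectors and (13),
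$$\mathsf E\,\imath=\frac n2\log\det M\le\frac{ns}{2(1-s)}\le(1-\epsilon/2)tL,\qquad\operatorname{Var}\imath=ns\le2tL.$$
There are $b^t$ equally likely supports. We change measure to the law under which $Y$ is independent of $A$. The success probability is then at most
$$\mathsf P\{\imath>(1-\epsilon/4)tL\}+e^{(1-\epsilon/4)tL}b^{-t},$$
which tends to zero by Chebyshev's inequality.

**Case 2: $s>\epsilon/2$.** By (13), $tL\ge\epsilon n/4$. We apply Theorem 1 with $\epsilon_1=\epsilon/8$ in place of $\epsilon$, with $\Theta=M/(1+\epsilon_1)^2$, and with $\mathcal G$ the event of exact recovery. The denoiser has precision $\Gamma=(1+\epsilon_1)^3nM^{-1}$, so
$$\varrho_i:=w_i\Gamma w_i^\top\le2(1-\epsilon/2)L.$$

*Short lists rarely contain the true position.* Put $\zeta=\epsilon/256$. Suppose that the denoiser lists at most $\zeta^{-2}$ positions in each block, and let $I_i$ indicate that the $i$th list contains $S_i$.

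The log-likelihood ratio of the true position against pure noise has law $\mathcal N(\varrho_i/2,\varrho_i)$. Splitting according to whether it exceeds $(1-\epsilon/4)L$ gives, for large $L$,
$$\mathsf EI_i\le e^{-\epsilon^2L/64}+\zeta^{-2}e^{(1-\epsilon/4)L}/b\le e^{-c_0L},\qquad c_0=\epsilon^2/100.$$

Given $O$ and the blocks, the positions are independent. The conditional mean of $I_i$ is at most the largest posterior mass of an admissible list. These largest masses are independent across blocks, and the preceding bound applies to their means. Thus, for any constants $\theta_i\ge0$,
$$\mathsf E\prod_i(1+\theta_iI_i)\le\prod_i(1+\theta_ie^{-c_0L}).\tag{14}$$
The same argument shows that a denoiser recovers the support with probability at most $e^{-c_0tL}\le e^{-c_0\epsilon n/4}$.

*A denoiser rarely reduces the interference.* For a unit vector $e\in\mathbb R^l$, put $z=XM^{-1/2}e$ and $\hat z=\hat XM^{-1/2}e$. The matrix event in (2) implies that, for some $e$,
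$$\|z-\hat z\|^2<\|z\|^2-\epsilon_1/2.$$
Since $\|X\|,\|\hat X\|\le2\sqrt\kappa$, the same inequality holds with $\epsilon_1/4$ for some $e$ in a fixed net of size $(C\kappa/\epsilon)^l$.

Fix $e$ in this net. The entries $z_{S_i}=w_iM^{-1/2}e$ are deterministic, with
$$z_{S_i}^2\le h_i\le2L/n,\qquad\|z\|\le1.$$
The inequality above forces $\|\hat z\|\le2$ and $\langle z,\hat z\rangle\ge\epsilon_1/8=4\zeta$.

Let $y_i$ be the norm of $\hat z$ on block $i$. List the positions $j$ in that block with $|\hat z_j|>\zeta y_i$; there are at most $\zeta^{-2}$ of them. By the Cauchy–Schwarz inequality,
$$4\zeta\le\langle z,\hat z\rangle\le2\zeta+2\Big(\sum_iz_{S_i}^2I_i\Big)^{1/2}.$$
Hence $\sum_iz_{S_i}^2I_i\ge\zeta^2$.

Take $\lambda=c_0n/4$ and $\theta_i=e^{\lambda z_{S_i}^2}-1\le\lambda z_{S_i}^2e^{c_0L/2}$. By (14) and Markov's inequality,
$$\mathsf P\Big\{\sum_iz_{S_i}^2I_i\ge\zeta^2\Big\}\le\exp\big(-\lambda\zeta^2+\lambda e^{-c_0L/2}\big)=e^{-\Omega(n)}.$$

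The net has size $e^{o(n)}$, because $\log(2\kappa)=o(n)$. So (2) holds with $H=\Omega(n)$. By (3), the success probability of the decoder is
$$O\Big(\frac{R\log(2\kappa)}n+\frac Rn\log\frac nR+\frac{\log(2\kappa n)}n\Big)+o(1),$$
which tends to zero. ∎
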